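\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\OPT{\mathrm{OPT}}

\begin{document}

\title{Greedy seeding of undirected networks\\ can fall below three quarters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the greedy algorithm for influence maximization
is not a $3/4$-approximation for independent cascades on undirected
graphs. For every transmission probability $p\in(0,1)$ and every
large number of seeds, we construct a simple unweighted graph on which
the greedy seeds reach, in expectation, less than $0.748$ times as many
vertices as the best seeds. The result does not depend on how ties are
broken, and it survives small errors in the evaluation of the gains.
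The graphs are derived from a weighted network whose open edges form
the bipartite graph of a subcritical random intersection graph. The
whole run of the algorithm on this network is determined from a
multi-type branching process.
\end{abstract}

\section{Introduction}

Influence maximization is the problem of choosing $k$ vertices of a
network, called seeds, so that a cascade started from them reaches as
many vertices as possible in expectation. We study it for the
independent cascade model of Kempe et al.\ (2003). A vertex that
becomes active has one chance to activate each of its neighbors, and
the attempts succeed independently.

The standard method is the greedy algorithm, which adds seeds one at
a time and always takes a vertex with the largest marginal gain. The
expected size of the cascade is a monotone submodular function of the
seed set, so the algorithm achieves at least a fraction
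$1-1/e\approx0.632$ of the optimum; see Nemhauser et al.\ (1978) and
Kempe et al.\ (2003). On directed graphs this constant is sharp,
because directed cascades can encode any maximum coverage problem. By
Feige (1998), it is then NP-hard to achieve a larger constant.

Many social networks are undirected, and there the encoding breaks
down: two vertices that can activate a third can also activate each
other through it. Khanna and Lucier (2014) proved that on undirected
graphs the greedy algorithm achieves a fraction $1-1/e+c$, for an
absolute constant $c>0$. The true constant has remained open. As we
recall their discussion, their worst example has ratio about $0.81$,
and they conjecture a guarantee of $3/4$. These two figures are quoted
from memory, and no proof below depends on them. We know of no earlier
undirected example with ratio below $3/4$.

Our purpose is to show that the guarantee $3/4$ fails. We use a network
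of $k$ individuals and about $0.83k$ group vertices, where each
individual is joined to each group by an edge with probability of
order $1/k$. The individuals form a good seed set. The groups are given
just enough weight that the algorithm prefers them until all of them
have been taken. The ratio between the two outcomes tends to
$0.7471\ldots$ as $k\to\infty$. We then remove the weights and make
all edge probabilities equal. We do not determine the exact worst-case
ratio.

The closest construction is that of Schoenebeck et al.\ (2020). They
join the optimal seeds completely to a family of stars of graded
sizes, and show that $1-1/e$ is asymptotically sharp for the
\emph{linear threshold} model on undirected graphs. Both their
construction and ours follow the classical tight example for maximum
coverage, in which each greedy choice takes a small part from every
optimal set. In the linear threshold model an edge can be made to act
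in essentially one direction. Our edges act in both directions, and the
main work is to account for the resulting feedback. For this we use the
approximation of clusters in a random intersection graph by a branching
process of individuals and groups, as in Britton et al.\ (2008). We
need a version with several types and with convergence of expectations,
and include a proof.

Section 2 contains the definitions and the main theorem. In Section 3
the weighted network is introduced and its marginal gains are computed.
In Section 4 the parameters are fixed and the order of the greedy
choices is found. The theorem is proved in Section 5, and Section 6
discusses what remains open.

\section{Independent cascades and greedy seeding}

A \emph{network} is a finite undirected graph with a probability $p_e$
on each edge and a weight $w_v\geq0$ on each vertex. Declare each edge
$e$ open with probability $p_e$, independently of the others. For a set
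$S$ of vertices, let $C(S)$ be the set of vertices joined to $S$ by
open paths, including $S$ itself. A cascade tries each edge at most
once on an inactive vertex, so $C(S)$ has the law of the final active
set. The \emph{spread} of $S$ is
$$
\sigma(S)=\E[w(C(S))],\qquad w(U)=\sum_{v\in U}w_v,
$$
and $\OPT_k$ is the largest spread of a set of $k$ vertices. The
\emph{gain} of a vertex $v$ is
\begin{equation}\label{eq:gain}
\sigma(v\mid S):=\sigma(S\cup\{v\})-\sigma(S)
=\E\big[w(C(v))\,{\bf 1}\{C(v)\cap S=\emptyset\}\big].
\end{equation}
The last expression shows that gains can only decrease when $S$ grows.

For $0<\theta\leq1$, call a set of $k$ seeds \emph{$\theta$-greedy} if
it can be built from the empty set by adding, at each step, a vertex
whose gain is at least $\theta$ times the largest gain. The outputs of
the greedy algorithm, under all ways of breaking ties, are the
$1$-greedy sets. Values $\theta<1$ allow for errors in the estimation
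of the gains. By a \emph{$p$-graph} we mean a simple graph in which all
weights are 1 and all edge probabilities are $p$.

\begin{theorem}\label{main}
For every $p\in(0,1)$ there are $\theta<1$ and $k_0$ with the following
property. For every $k\geq k_0$ there is a $p$-graph on which every
$\theta$-greedy set $S$ of $k$ seeds satisfies
$$
\sigma(S)<0.748\,\OPT_k .
$$
\end{theorem}

Let $\kappa$ be the infimum of $\sigma(S)/\OPT_k$ over all networks of
positive total weight, all $k$, and all $1$-greedy sets $S$ of size
$k$.

\begin{corr}\label{cor}
We have that
\begin{itemize}
\item[\rm(a)] $\kappa<0.748<3/4$;
\item[\rm(b)] for every $p\in(0,1)$ there are arbitrarily large
$p$-graphs, with components of bounded size, on which the greedy
algorithm has ratio below $0.748$ for a suitable number of seeds.
\end{itemize}
\end{corr}

\section{A network of groups and its branching process}

Fix $J$ types of groups. Type $j$ has a frequency $\tau_j>0$, a mean
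size $c_j>0$ and a weight $a_j\geq0$. We assume that
\begin{equation}\label{eq:sub}
\tau:=\sum_j\tau_j<1\quad\mbox{and}\quad
\lambda:=\sum_j\tau_jc_j^2<1,
\end{equation}
and write $L=\sum_j\tau_jc_j$.

For $k>\max_jc_j$, the network $\mathcal N_k$ has a set $\mathcal V$ of
$k$ \emph{individuals}, each of weight 1, and a set $\mathcal A$ of
\emph{groups}. There are $n_j=\lfloor\tau_jk\rfloor$ groups of type
$j$, each of weight $a_j$. Every individual is joined to every group of
type $j$ by an edge with probability $c_j/k$, and there are no other
edges. The open edges thus form the bipartite graph behind a random
intersection graph in the sense of Karo\'nski et al.\ (1999), with
several types of groups. Both individuals and groups may be seeds.

For $S\subseteq\mathcal A$, let $r_j(S)$ be the number of groups of
type $j$ \emph{outside} $S$, divided by $k$. The vector $r(S)$ lies in
the box $\mathcal R=\prod_j[0,\tau_j]$. For $r\in\mathcal R$ and
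$x\in[0,1]$, put $h_j(x)=e^{-c_j(1-x)}$ and
\begin{align*}
P_r(x)&=\sum_jr_jc_jh_j(x),\\
A_r(x)&=\sum_jr_jc_ja_jh_j(x),\\
Q_r(x)&=\sum_jr_jc_j^2h_j(x).
\end{align*}
The function $\Phi_r(x)=\exp\{P_r(x)-L\}$ maps $[0,1]$ into itself, and
$0\leq\Phi_r'=\Phi_rQ_r\leq\lambda<1$. Hence the equation
\begin{equation}\label{eq:x}
x=\exp\{P_r(x)-L\}
\end{equation}
has a unique solution $x=x(r)$ in $[0,1]$, and this solution is
continuous in $r$. With $x=x(r)$, define
\begin{equation}\label{eq:md}
m(r)=\frac{x\,(1+A_r(x))}{1-xQ_r(x)},\qquad
d_j(r)=h_j(x)\big(a_j+c_jm(r)\big).
\end{equation}
These functions are continuous and positive on $\mathcal R$. They are
the limiting gains of an individual and of a group of type $j$.

\begin{prop}\label{gains}
The functions $x$, $m$ and $d_j$ are non-decreasing in each coordinate
of $r$. As $k\to\infty$, uniformly in $S\subseteq\mathcal A$,
$$
\sigma(v\mid S)=m(r(S))+o(1)\quad\mbox{and}\quad
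\sigma(g\mid S)=d_j(r(S))+o(1)
$$
for every individual $v$ and every group $g\notin S$ of type $j$.
\end{prop}

We first identify these quantities in a branching process. In the
random tree $T$, an individual has independent Poisson($\tau_jc_j$)
numbers of children that are groups of type $j$, and a group of type
$j$ has a Poisson($c_j$) number of children that are individuals. The
weights are as in $\mathcal N_k$. An individual has on average
$\lambda<1$ grandchildren, so $\E|T|<\infty$ for every kind of root.
Given $r\in\mathcal R$, mark each group of type $j$ other than the root
independently with probability $1-r_j/\tau_j$. Call a tree \emph{clean}
if it has no marked vertex.

\begin{lemma}\label{tree}
If the root is an individual, then $T$ is clean with probability
$x(r)$, and $\E[w(T);T\mbox{ clean}]=m(r)$. If the root is a group of
type $j$, the corresponding values are $h_j(x(r))$ and $d_j(r)$.
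\end{lemma}

\noindent\textbf{Proof of Lemma \ref{tree}} Denote the four quantities
by $\xi$, $\mu$, $\eta_j$ and $\delta_j$, in the order of the statement.
All of them are finite. The children of an individual that have type
$j$ and a clean subtree are Poisson in number, with mean
$r_jc_j\eta_j$. They are independent of the children whose subtree is
not clean, and these are Poisson in number with mean
$L-\sum_jr_jc_j\eta_j$. A clean subtree with a root of type $j$ has
mean weight $\delta_j/\eta_j$. Therefore
$$
\xi=\exp\Big\{\sum_jr_jc_j\eta_j-L\Big\},\qquad
\mu=\xi\Big(1+\sum_jr_jc_j\delta_j\Big).
$$
The same argument at a group gives
$$
\eta_j=e^{-c_j(1-\xi)},\qquad \delta_j=\eta_j(a_j+c_j\mu).
$$
Thus $\xi$ solves (\ref{eq:x}), and the two linear relations for $\mu$
and $\delta_j$ give (\ref{eq:md}).\hfill$\Box$\medskip

\noindent\textbf{Proof of Proposition \ref{gains}} The markings can be
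coupled so that marks are only removed when $r$ increases. Monotonicity
then follows from Lemma \ref{tree}.

Since $\mathcal R$ is compact and the limits are continuous, it is
enough to prove convergence along sequences $S_k$ with $r(S_k)\to r$.
Let $C$ be the open cluster of the vertex under consideration, and mark
the vertices of $C\cap S_k$. Explore all of $C$ in breadth-first order.
Fix an integer $b$. While at most $b$ vertices have been found, the
numbers of new neighbors of the current vertex, classified by type and
mark, are independent binomial variables. Their numbers of trials
differ by at most $b$ from the sizes of the respective classes, so they
converge in law to the Poisson variables that define the marked tree
$T$. The probability of an additional open edge among the first $b$
vertices is $O(b^2/k)$. As $T$ is almost surely finite, the marked
cluster converges in law to $T$.

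The expected number of open self-avoiding paths from the root with a
given sequence of types is at most the expected number of lines of
descent in $T$ with these types, since $n_j\leq\tau_jk$. Hence
$\E|C|\leq\E|T|$. With Fatou's lemma this gives $\E|C|\to\E|T|$, so the
variables $|C|$ are uniformly integrable. The weights are bounded, and
we may therefore pass to the limit in (\ref{eq:gain}). Lemma \ref{tree}
identifies the limit.\hfill$\Box$

\section{The order of the greedy choices}

From now on we take $J=8$, with the parameters in Table 1. Then
$$
\tau=0.83,\qquad L=0.53,\qquad \lambda=0.4208,
$$
so (\ref{eq:sub}) holds.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc}
$j$&1&2&3&4&5&6&7&8\\ \hline
$\tau_j$&0.08&0.08&0.08&0.06&0.06&0.06&0.32&0.09\\
$c_j$&0.25&0.25&0.25&0.5&0.5&0.5&0.85&1.2\\
$a_j$&0.520&0.534&0.549&0.473&0.489&0.505&0.363&0
\end{tabular}
\caption{The parameters of the network. All values are exact.}
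\end{table}

We will see that the algorithm takes all groups of type 8, then all
groups of type 7, and so on. The large groups come first because they
are likely to be reached by other seeds once many individuals are
active. For $0\leq j\leq8$, let
$$
r^{(j)}=(\tau_1,\ldots,\tau_j,0,\ldots,0),\qquad x_j=x(r^{(j)}).
$$
For $j\geq1$, let $\Gamma_j$ be the closed segment between $r^{(j-1)}$
and $r^{(j)}$. This is the segment that $r(S)$ follows while the groups
of type $j$ are being taken.

\begin{prop}\label{order}
For $1\leq j\leq8$ and $r\in\Gamma_j$, we have that
\begin{itemize}
\item[\rm(a)] $d_j(r)>d_i(r)$ for all $i<j$;
\item[\rm(b)] $d_j(r)>m(r)$.
\end{itemize}
\end{prop}

The proof reduces these inequalities to finitely many evaluations of
elementary functions, most of which are in Table 2. Each row can be
checked separately. The listed value $\xi$ of $x_j$ satisfies
$|\Phi_{r^{(j)}}(\xi)-\xi|\leq10^{-5}$. By the contraction property,
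$|x_j-\xi|\leq10^{-5}/(1-\lambda)<2\cdot10^{-5}$. The other entries
follow by substitution in (\ref{eq:md}).

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|ccc}
$j$&$x_j$&$A$&$Q$&$m$&$d_j$&$d_{j+1}$\\ \hline
0&0.58860&0&0&0.58860&&0.60195\\
1&0.59935&0.00941&0.00452&0.60664&0.60764&0.62031\\
2&0.61036&0.01912&0.00907&0.62549&0.62629&0.63990\\
3&0.62163&0.02917&0.01365&0.64523&0.64620&0.65848\\
4&0.63752&0.04112&0.02621&0.67501&0.67615&0.68950\\
5&0.65410&0.05368&0.03899&0.70725&0.70880&0.72226\\
6&0.67142&0.06687&0.05200&0.74223&0.74338&0.75170\\
7&0.86463&0.16013&0.26263&1.29778&1.30676&1.32384
\end{tabular}
\caption{Values at $r=r^{(j)}$, with $A=A_r(x_j)$ and $Q=Q_r(x_j)$.
Every entry is within $10^{-4}$ of the true value.}
\end{table}

\noindent\textbf{Proof of Proposition \ref{order}} For (a), it suffices
to show that $d_i(r)>d_{i-1}(r)$ for $2\leq i\leq j$. If
$i\in\{2,3,5,6\}$, this holds because $c_i=c_{i-1}$ and $a_i>a_{i-1}$.
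If $i\in\{4,7,8\}$, then $c_i>c_{i-1}$ and $a_i<a_{i-1}$, so
$$
\frac{d_i}{d_{i-1}}=e^{-(c_i-c_{i-1})(1-x)}\,
\frac{a_i+c_im}{a_{i-1}+c_{i-1}m}
$$
is increasing in both $x$ and $m$. By rows 3, 6 and 7 of Table 2, this
ratio exceeds 1 at $r^{(i-1)}$. Since $r\geq r^{(i-1)}$ in each
coordinate, the monotonicity in Proposition \ref{gains} shows that it
also exceeds 1 at $r$.

We turn to (b). For $j=8$, the ratio $d_8/m=1.2\,e^{-1.2(1-x)}$ is
increasing in $x$, and it exceeds 1 at $x_7$ by the last row of the
table.

Now let $j\leq7$. Write $a=a_j$, $c=c_j$ and $h=h_j$, and let $P$, $A$
and $Q$ denote the functions $P_r$, $A_r$ and $Q_r$ for $r=r^{(j-1)}$.
Thus $P$, $A$ and $Q$ involve only the types $i<j$. Define the explicit
function
\begin{equation}\label{eq:G}
G_j(x)=a\Big[\Big(\frac1x-Q(x)\Big)h(x)-L-\log x+P(x)\Big]
-\big(1+A(x)\big)\big(1-c\,h(x)\big).
\end{equation}
Consider the point of $\Gamma_j$ whose $j$th coordinate is $t$. At this
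point $x\in[x_{j-1},x_j]$, and (\ref{eq:x}) and (\ref{eq:md}) give
$$
L+\log x-P=tch,\qquad m\Big(\frac1x-Q\Big)=1+A+tc\,d_j .
$$
Substituting these relations in (\ref{eq:G}), and using $d_j=h(a+cm)$,
we obtain
\begin{equation}\label{eq:sign}
m\,G_j(x)=(1+A+tcah)\,(d_j-m).
\end{equation}
So it is enough to prove that $G_j>0$ on $[x_{j-1},x_j]$. Identity
(\ref{eq:sign}) also shows that $G_j\geq(d_j-m)/m$ wherever
$d_j\geq m$.

We bound $G_j$ between tabulated points by means of its second
derivative. Expanding (\ref{eq:G}),
$$
G_j=\frac{ah}{x}-a\log x+aP+ch+chA-ahQ-A-(aL+1).
$$
The functions $hQ$ and $A$ are non-negative combinations of
exponentials, so the terms $-ahQ$ and $-A$ are concave. Moreover, for
$0<x\leq1$,
$$
\Big(\frac hx\Big)''=h\Big(\frac2{x^3}-\frac{2c}{x^2}+\frac{c^2}{x}\Big)
\leq\frac{2}{x^3},
$$
because $h\leq1$ and $cx\leq2$. It follows that
\begin{equation}\label{eq:second}
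G_j''(x)\leq a\Big(\frac2{x^3}+\frac1{x^2}\Big)+c^3
+a\sum_{i<j}\tau_ic_i^3+c\sum_{i<j}\tau_ic_ia_i(c+c_i)^2 .
\end{equation}
Recall that if $G''\leq K$ on $[u,v]$, with $K\geq0$, then
\begin{equation}\label{eq:interp}
G\geq\min\{G(u),G(v)\}-K(v-u)^2/8\quad\mbox{on }[u,v].
\end{equation}

Suppose that $j\leq6$. On $[x_{j-1},x_j]$ we have $x\geq0.58$, and the
four terms in (\ref{eq:second}) are at most $7.27$, $0.125$, $0.015$
and $0.04$. We may therefore take $K=8$. The interval has length less
than $0.02$, so the last term in (\ref{eq:interp}) is less than
$0.0004$. At both ends of $\Gamma_j$, Table 2 gives $d_j-m\geq0.0006$
and $m<1$, so that $G_j\geq0.0006$ there. Hence $G_j>0$ on the whole
interval.

Finally, let $j=7$. On $[x_6,x_7]$ we have $x\geq0.67$, and the four
terms in (\ref{eq:second}) are at most $3.23$, $0.62$, $0.01$ and
$0.11$. We may take $K=4$. Table 2 and (\ref{eq:sign}) give
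$G_7(x_6)>0.012$ and $G_7(x_7)>0.006$. With $z=e^{-(1-x)/4}$, the
functions in (\ref{eq:G}) are
$$
P=0.06z+0.09z^2,\quad A=0.03206z+0.04401z^2,\quad Q=0.015z+0.045z^2,
$$
and direct evaluation gives
$$
G_7(0.72)>0.0051,\qquad G_7(0.77)>0.0017,\qquad G_7(0.82)>0.0030 .
$$
These three points divide $[x_6,x_7]$ into four intervals of length at
most $0.05$. On each of them, (\ref{eq:interp}) gives
$G_7>0.0017-0.00125>0$. This proves (b).\hfill$\Box$

\section{Graphs with a single transmission probability}

It remains to replace $\mathcal N_k$ by a $p$-graph. Weights will be
represented by leaves, and edge probabilities by bundles of long paths.
The new vertices are possible seeds, so we must also bound their gains.

\begin{lemma}\label{uniform}
Let $\mathcal N$ be a network with vertex set $W$, spread $\sigma$ and
all edge probabilities less than $1$, and let $p\in(0,1)$. There are
$p$-graphs $\mathcal G_\ell$ whose vertex sets contain $W$, and numbers
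$N_\ell\to\infty$, such that the spread $\sigma_\ell$ of
$\mathcal G_\ell$ satisfies the following as $\ell\to\infty$. For every
$S\subseteq W$,
\begin{itemize}
\item[\rm(a)] $\sigma_\ell(S)/N_\ell\to\sigma(S)$;
\item[\rm(b)] $\displaystyle\max_{v\notin W}\sigma_\ell(v\mid S)/N_\ell
\leq p\max_{u\in W}\sigma(u\mid S)+o(1)$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{uniform}} Let $\ell\geq2$. Replace
each edge $e$ by $\lfloor\log(1-p_e)/\log(1-p^\ell)\rfloor$ internally
disjoint paths of length $\ell$. The probability that at least one of
them is open differs from $p_e$ by at most $p^\ell$. Let $N_\ell$ be
$\ell$ times the number of vertices present at this point. Then attach
$\lfloor N_\ell w_u/p\rfloor$ new vertices, called leaves, to each
$u\in W$. There are $O(N_\ell)$ leaves and $o(N_\ell)$ other vertices,
so only leaves need to be counted.

The law of the open connections between vertices of $W$ converges to
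that in $\mathcal N$. Independently of these connections, the expected
number of leaves joined to $u$ by open edges is $N_\ell w_u+O(1)$. This
proves (a).

If $v$ is a leaf at $u$, then
$\sigma_\ell(v\mid S)\leq1+p\,\sigma_\ell(u\mid S)$, and (a) gives the
required bound. Suppose instead that $v$ is an inner vertex of one of
the paths, and let $u$ be a nearest end of that path. The part of the
path from $v$ to the other end is open with probability at most
$p^{\ell/2}$, and this event contributes $o(N_\ell)$ to the gain of
$v$. Outside this event, $v$ reaches leaves only if the part from $v$
to $u$ is open. This has probability at most $p$ and is independent of
all edges off the path. The leaves gained by $v$ are then those that
$u$ would gain in the graph with the path deleted. Deleting the path
changes the expected number of leaves gained by $u$ by
$O(p^\ell N_\ell)$. Thus
$$
\sigma_\ell(v\mid S)\leq p\,\sigma_\ell(u\mid S)+o(N_\ell),
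$$
uniformly in $v$, and (b) follows from (a).\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{main}} Say that a set
$S\subseteq\mathcal A$ is \emph{in stage $j$} if it contains all groups
of types greater than $j$, no group of type less than $j$, and not all
groups of type $j$. For such a set, the distance from $r(S)$ to
$\Gamma_j$ is $O(1/k)$.

The inequalities in Proposition \ref{order} are strict inequalities
between positive continuous functions on compact sets. By Proposition
\ref{gains}, there is therefore $\varepsilon>0$ such that the following
holds in $\mathcal N_k$ for all large $k$. If $S$ is in stage $j$, if
$g\notin S$ is a group of type $j$, and if $u$ is an individual or a
group of another type, then
\begin{equation}\label{eq:gap}
\sigma(u\mid S)\leq(1-\varepsilon)\,\sigma(g\mid S)
\quad\mbox{and}\quad \sigma(g\mid S)>0.6 .
\end{equation}
For the second inequality we use that
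$d_j(r)\geq d_1(r)\geq d_1(r^{(0)})>0.601$ on $\Gamma_j$.

Once all groups are seeds, each individual has gain
$$
q_k=\prod_j(1-c_j/k)^{n_j}\longrightarrow e^{-L}.
$$
Put $U_k=\sigma(\mathcal A)+(k-|\mathcal A|)\,q_k$. We have exactly
$$
\sigma(\mathcal A)=k(1-q_k)+\sum_jn_ja_j,\qquad
\sigma(\mathcal V)=k+\sum_jn_ja_j\big(1-(1-c_j/k)^k\big).
$$
The sums of $\tau_ja_j$ over the types with $c_j=0.25$, $0.5$ and
$0.85$ are $0.12824$, $0.08802$ and $0.11616$, respectively, and
$a_8=0$. Hence
\begin{align*}
\lim_{k\to\infty}\frac{U_k}{k}
&=1-0.83\,e^{-0.53}+0.33242<0.8439,\\
\lim_{k\to\infty}\frac{\sigma(\mathcal V)}{k}
&=1+0.12824(1-e^{-0.25})+0.08802(1-e^{-0.5})\\
&\qquad+0.11616(1-e^{-0.85})>1.1295 .
\end{align*}
Since $0.8439/1.1295<0.7472$, we can choose $k_0$ such that, for all
$k\geq k_0$, the inequalities (\ref{eq:gap}) hold, $q_k<0.59$, and
\begin{equation}\label{eq:ratio}
U_k<0.748\,\sigma(\mathcal V).
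\end{equation}

Choose $\theta$ with $\max\{p,1-\varepsilon\}<\theta<1$. Fix
$k\geq k_0$ and apply Lemma \ref{uniform} to $\mathcal N_k$. There are
finitely many sets $S\subseteq\mathcal A$. By the lemma and
(\ref{eq:gap}), the following therefore holds in $\mathcal G_\ell$ for
all large $\ell$: whenever $S$ is in stage $j$, the only vertices whose
gain is at least $\theta$ times the largest gain are groups of type $j$
outside $S$.

The empty set is in stage 8. By induction, the first $|\mathcal A|<k$
seeds of every $\theta$-greedy run are exactly the groups. Gains
decrease as seeds are added, so each later seed adds at most
$$
\max_v\sigma_\ell(v\mid\mathcal A)=N_\ell\,(q_k+o(1)),
$$
where we have used Lemma \ref{uniform} again. Every $\theta$-greedy set
of size $k$ thus has spread at most $N_\ell(U_k+o(1))$. On the other
hand $|\mathcal V|=k$, so
$$
\OPT_k\geq\sigma_\ell(\mathcal V)=N_\ell\,(\sigma(\mathcal V)+o(1)).
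$$
By (\ref{eq:ratio}), the graph $\mathcal G_\ell$ has the required
property when $\ell$ is large.\hfill$\Box$\medskip

\noindent\textbf{Proof of Corollary \ref{cor}} Part (a) follows because
$1$-greedy sets are $\theta$-greedy. For (b), fix $k=k_0$ and a large
$\ell$, and take $n$ disjoint copies of $\mathcal G_\ell$, with $nk$
seeds. In a copy whose seed set is in some stage $j$, the best vertices
are groups of type $j$, and their gain exceeds $0.6N_\ell$. In a copy
where all groups have been taken, all gains are below $0.59N_\ell$. The
algorithm therefore takes all $n|\mathcal A|$ groups before any other
vertex. The last two bounds in the proof of the theorem are then both
multiplied by $n$.\hfill$\Box$

\section{Discussion}

Together with the theorem of Khanna and Lucier (2014), our result gives
$$
1-1/e<\kappa<0.748 .
$$
This rules out a guarantee of $3/4$, even for unweighted graphs of
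bounded degree with any prescribed transmission probability. The value
of $\kappa$ remains open, and we have not improved the lower bound.

Formula (\ref{eq:md}) shows why the example stays well above $1-1/e$.
The denominator $1-xQ_r$ raises the gain of an individual, who can
reach other individuals through groups that are not yet seeds. The
factor $h_j(x)$ lowers the gain of a group, which may already have been
reached through one of its members. Both effects favor the individuals.
To offset them, the groups need weight of their own, and the greedy
seeds collect all of this weight while the individuals collect only a
part of it.

The parameters in Table 1 were chosen to keep the verification short.
Rough calculations suggest that more types would improve the ratio only
in the third decimal, but we have no proof of this. It would be
interesting to know whether the infimum over the networks of Section 3
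equals $\kappa$. A separate question is how much better other
polynomial-time algorithms can do. The problem is APX-hard on
undirected graphs (see Schoenebeck and Tao (2019)), but its
approximation threshold is not known.

\section*{References}

\noindent Britton, T., Deijfen, M., Lager\aa s, A.\ N.\ and Lindholm,
M.\ (2008): Epidemics on random graphs with tunable clustering,
\emph{Journal of Applied Probability} \textbf{45}, 743--756.\medskip

\noindent Feige, U.\ (1998): A threshold of $\ln n$ for approximating
set cover, \emph{Journal of the ACM} \textbf{45}, 634--652.\medskip

\noindent Karo\'nski, M., Scheinerman, E.\ and Singer-Cohen, K.\
(1999): On random intersection graphs: the subgraph problem,
\emph{Combinatorics, Probability and Computing} \textbf{8},
131--159.\medskip

\noindent Kempe, D., Kleinberg, J.\ and Tardos, \'E.\ (2003):
Maximizing the spread of influence through a social network, in
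\emph{Proceedings of the 9th ACM SIGKDD Conference}, 137--146.\medskip

\noindent Khanna, S.\ and Lucier, B.\ (2014): Influence maximization in
undirected networks, in \emph{Proceedings of the 25th ACM-SIAM
Symposium on Discrete Algorithms}, 1482--1496.\medskip

\noindent Nemhauser, G., Wolsey, L.\ and Fisher, M.\ (1978): An
analysis of approximations for maximizing submodular set functions I,
\emph{Mathematical Programming} \textbf{14}, 265--294.\medskip

\noindent Schoenebeck, G.\ and Tao, B.\ (2019): Influence maximization
on undirected graphs: towards closing the $(1-1/e)$ gap, in
\emph{Proceedings of the 20th ACM Conference on Economics and
Computation}.\medskip

\noindent Schoenebeck, G., Tao, B.\ and Yu, F.-Y.\ (2020): Limitations
of greed: influence maximization in undirected networks re-visited, in
\emph{Proceedings of AAMAS 2020}; arXiv:2002.11679.

\end{document}
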